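\documentclass{amsart}
\usepackage{amssymb}

\title[The pseudospectrum of a Bessel-type operator]{An elementary bound for the pseudospectrum of an operator with Bessel-type singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{abstract}
Boulton and Marletta proved that the resolvent norm of the periodic operator $L=\partial_x(f\partial_x)+\partial_x$, where $f$ is odd with a simple zero at the origin, grows exponentially along rays off the coordinate axes. We give a one-page proof of their theorem. It rests on a first order differential inequality and on pseudo-modes which vanish near the singularity, and it uses no special functions or asymptotic expansions. A separate argument shows that the rate of growth obtained in this way is optimal.
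\end{abstract}

\maketitle

\section{Introduction}

Consider the differential expression
\[
   lu=(fu'+u)'
\]
on $[-1,1]$, with a real odd coefficient $f$ which is positive on $(0,1]$. The leading coefficient changes sign at $x=0$. Imposing continuity at that point and the condition $u(-1)=u(1)$ gives a highly non-self-adjoint operator $L$. Our subject is the size of $(L-E)^{-1}$ for large $E$.

Expressions of this form, with trigonometric $f$, arose in the work of Benilov, O'Brien and Sazonov \cite{BOS} on liquid films in a rotating cylinder. Their spectral theory was developed in \cite{Davies2007,Weir,BLM,BMR}, among other papers. For $f(\pm1)\neq0$, Boulton and Marletta \cite{BM} showed that the spectrum of $L$ lies on the imaginary axis and that the resolvent norm is nevertheless exponentially large far from it. Their pseudo-modes come from the solution of $l\phi=E\phi$ which is regular at the origin, modified at distance of order $|E|^{-1}$ from that point. To control this solution they use Bessel asymptotics, a Liouville transformation, transformator kernels and a Hadamard factorisation. We know of no other proof.

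The observation behind this note is that the singularity can be left out of the argument. The two endpoints are regular, but they share only one boundary condition. Given any function supported near $1$ and any function supported near $-1$, some non-trivial linear combination of the two satisfies that condition. So it is enough to find, at each end, one solution of a regular initial value problem which is large in norm. We do this by differentiating a single quadratic expression.

\section{Main results and scope of the argument}

We assume that $f\in\mathrm{C}^1([-1,1];\mathbb{R})$ is odd, that $f>0$ on $(0,1]$ and that $f'(0)>0$. All the coefficients allowed in \cite{BM} have these properties. The operator $L$ acts as $l$ in $\mathrm{L}^2(-1,1)$, on the domain
\[
  \Dom(L)=\big\{u\in \mathrm{C}([-1,1]) : fu'+u\in \mathrm{AC},\ lu\in \mathrm{L}^2,\ u(-1)=u(1)\big\}.
\]
Write $R(E)=\|(L-E)^{-1}\|$, with the usual convention that $R(E)=\infty$ on the spectrum. The reflection $\mathcal{P}u(x)=u(-x)$ preserves $\Dom(L)$ and, since $f$ is odd,
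\begin{equation}\label{parity}
    l\mathcal{P}=-\mathcal{P}l .
\end{equation}
Hence $R(E)=R(-E)$. The growth of $R$ is governed by the two quantities
\[
    T=\int_0^1\frac{\mathrm{d}x}{\sqrt{f(x)}}
    \qquad\text{and}\qquad
    s(\alpha)=\min\Big\{\Big|\sin\frac\alpha2\Big|,\Big|\cos\frac\alpha2\Big|\Big\}.
\]
Note that $s(\alpha)$ is the sine of half the angle between $\e^{i\alpha}$ and the real axis. In particular, $s(\alpha)=|\sin\frac\alpha2|$ for $|\alpha|\leq\frac\pi2$.

Our main statement is the following form of \cite[Theorem~3]{BM}.

\begin{theorem}\label{th:lower}
Let $0<a<T$. There is a constant $c>0$, depending only on $f$ and $a$, such that
\[
    R(|E|\e^{i\alpha})>c\,s(\alpha)^{\frac92}\exp\big[a|E|^{\frac12}s(\alpha)\big]
\]
for every $\alpha\in\mathbb{R}$ and every $|E|\geq1$.
\end{theorem}

As in \cite{BM}, the constant $a$ does not depend on $\alpha$, and the factor in front of the exponential has a positive lower bound on each compact set of angles disjoint from $\frac\pi2\mathbb{Z}$.

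The next theorem shows that $T$ cannot be replaced by a larger number. It plays no part in the proof of Theorem~\ref{th:lower}. For large $|E|$ it also improves the upper bound $c\exp[a|E|^p]$, $p>\frac23$, of \cite[Theorem~2]{BM}.

\begin{theorem}\label{th:upper}
There is a constant $C>0$, depending only on $f$, such that for each $\alpha\notin\frac\pi2+\pi\mathbb{Z}$,
\[
    R(|E|\e^{i\alpha})\leq C\exp\big[T|E|^{\frac12}s(\alpha)\big]
\]
whenever $|E|$ is sufficiently large. Moreover,
\begin{equation}\label{rate}
    \lim_{|E|\to\infty}|E|^{-\frac12}\log R(|E|\e^{i\alpha})=T s(\alpha).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:angle}
In \cite[Theorem~3]{BM} the exponent is printed as $a|E|^{\frac12}|\sin\frac\alpha2|$ for all $\alpha\notin\frac\pi2\mathbb{Z}$. The proof there treats the first quadrant and reaches the others by symmetry, so the angle is to be measured from the nearer half of the real axis. With this reading the exponent is the one in Theorem~\ref{th:lower}. If instead the formula is taken literally in the left half-plane, it still follows from Theorem~\ref{th:lower} on every compact set $K$ of admissible angles, upon replacing $a$ by $a\min_K s$. But then no single $a>0$ can serve for all angles. Indeed, \eqref{rate} would force $a|\sin\frac\alpha2|\leq Ts(\alpha)$, which is false for $\alpha$ near $\pi$.
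\end{remark}

The ingredients of the proofs have a history. The plan of correcting an exact solution so that it enters $\Dom(L)$ is that of \cite{BM}. Pseudo-modes concentrated at a boundary were constructed semi-classically by Davies \cite{Davies2005} and Galkowski \cite{Galkowski}, who also meet the boundary condition by combining two approximate solutions. The quadratic expression $Q$ below, with the formula for its derivative, belongs to the theory of Weyl circles as extended by Sims \cite{Sims} and by Brown, McCormack, Evans and Plum \cite[Section~2]{BMEP}. Deducing exponential behaviour from a first order inequality for such an expression is the familiar method of Saint-Venant estimates, see for example \cite{Oleinik}. In the proof of Theorem~\ref{th:upper} we also use a standard energy estimate, cf.\ \cite[Section~2]{EGNT}, and the integral formula of \cite[Lemma~3]{BM}. Everything that we need is proved below.

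Section~\ref{sec:lower} contains the whole proof of Theorem~\ref{th:lower}. Of the assumptions on $f$, it uses only that $f$ is continuous, odd and positive on $(0,1]$. Section~\ref{sec:upper} is concerned with optimality.

\section{Proof of Theorem~\ref{th:lower}}\label{sec:lower}

For $0<x\leq1$ and $0<\delta<1$, put
\[
    w(x)=\exp\Big(-\int_x^1\frac{\mathrm{d}t}{f(t)}\Big)
    \qquad\text{and}\qquad
    T_\delta=\int_\delta^1\frac{\mathrm{d}t}{\sqrt{f(t)}} .
\]
Then $w'=w/f>0$ and $w(1)=1$. In terms of $h=f\phi'+\phi$, the equation $l\phi=k^2\phi$ is the linear system
\begin{equation}\label{system}
    (w\phi)'=w'h,\qquad h'=k^2\phi,
\end{equation}
which is regular on $[\delta,1]$.

\begin{lemma}\label{lem:growth}
Let $\re k\geq0$ and let $\phi$ solve $l\phi=k^2\phi$ on $[\delta,1]$. Then the function $Q=w\re\big(\overline{k}\,h\,\overline{\phi}\big)$ satisfies
\[
     Q(1)\geq Q(\delta)\,\e^{2T_\delta\re k}.
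\]
\end{lemma}

\begin{proof}
By \eqref{system} and the inequality between the arithmetic and geometric means,
\begin{equation}\label{Qprime}
    Q'=(\re k)\,w\Big(|k|^2|\phi|^2+\frac{|h|^2}{f}\Big)
    \geq\frac{2\re k}{\sqrt f}\,w|k||\phi||h|
    \geq\frac{2\re k}{\sqrt f}\,Q .
\end{equation}
Hence $Q(x)\exp\big(-2\re k\int_\delta^xf^{-1/2}\big)$ is non-decreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Fix $\delta$ such that $b=T_\delta-a>0$. Let $E=|E|\e^{i\alpha}$ with $|E|\geq1$, and write $s=s(\alpha)$ and $R=R(E)$. We may assume that $R<\infty$.

\underline{Step 1}: two large solutions. Let $\phi_\pm$ be the solutions on $[\delta,1]$ of
\[
    l\phi_\pm=\pm E\phi_\pm,\qquad \phi_\pm(\delta)=1,\qquad\phi_\pm'(\delta)=0,
\]
and set $M_\pm=1+|E|\,\|\phi_\pm\|_{\mathrm{L}^2(\delta,1)}$. We claim that
\begin{equation}\label{large}
    M_\pm^2\geq s\,w(\delta)\exp\big[2T_\delta|E|^{\frac12}s\big].
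\end{equation}
Choose a sign and drop it from the notation. Let $k$ be a square root of $\pm E$ with $\re k\geq0$. By the definition of $s$, we have $\re k\geq s|k|$. Since $h(\delta)=1$, the second equation in \eqref{system} gives $|h|\leq M$. The first then gives $w|\phi|\leq w(\delta)+M(w-w(\delta))\leq Mw$. Thus
\[
     Q(1)\leq|k|M^2,\qquad\text{while}\qquad Q(\delta)=w(\delta)\re k\geq s\,w(\delta)|k| .
\]
So \eqref{large} follows from Lemma~\ref{lem:growth}.

\underline{Step 2}: the pseudo-mode. Let $I_+=[\delta,1]$ and $I_-=[-1,-\delta]$. Define
\[
    y_\pm(x)=\begin{cases}\phi_\pm(\pm x)-1, & x\in I_\pm,\\ 0, & x\in[-1,1]\setminus I_\pm.\end{cases}
\]
Both $y_\pm$ and $y_\pm'$ vanish at $\pm\delta$, so $y_\pm$ and $fy_\pm'+y_\pm$ are absolutely continuous on $[-1,1]$. From \eqref{parity} and $l1=0$ we get
\[
    (l-E)y_\pm=E\,\mathbf{1}_{I_\pm}.
\]
Pick $c_\pm\in\mathbb{C}$ with $|c_+|^2+|c_-|^2=1$ which solve the single linear equation $c_+y_+(1)=c_-y_-(-1)$. Then $u=c_+y_++c_-y_-$ lies in $\Dom(L)$. As $I_+$ and $I_-$ are disjoint,
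\begin{equation}\label{mode}
    \min_\pm\|y_\pm\|\leq\|u\|\leq R\,\|(L-E)u\|\leq|E|R .
\end{equation}

\underline{Step 3}: conclusion. Since $L1=0$, we have $1\leq|E|R$. By \eqref{mode}, for one of the two signs $\|\phi_\pm\|_{\mathrm{L}^2(\delta,1)}\leq\|y_\pm\|+1\leq2|E|R$, and therefore $M_\pm\leq3|E|^2R$. Now \eqref{large} yields
\[
     R\geq\frac{\sqrt{s\,w(\delta)}}{3|E|^2}\exp\big[(a+b)|E|^{\frac12}s\big].
\]
Finally, $\exp[b|E|^{\frac12}s]>b^4s^4|E|^2/24$. This proves the theorem with $c=b^4\sqrt{w(\delta)}/72$, the case $s=0$ being trivial.
\end{proof}

\section{Proof of Theorem~\ref{th:upper}}\label{sec:upper}

An upper bound has to take the singularity into account. In this section $C$ denotes positive constants which depend only on $f$. Note that $f(x)/x$ is bounded above and below by positive constants, so that $w(x)\to0$ as $x\to0$.

Call $u\in\mathrm{C}([0,1])$ \emph{regular} if $h=fu'+u\in\mathrm{AC}([0,1])$ and $lu\in\mathrm{L}^2(0,1)$. For such $u$, integrating $(wu)'=w'h$ from $0$ and then integrating by parts gives
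\begin{equation}\label{flux}
    w(x)f(x)u'(x)=\int_0^xw\,lu\dd t,
    \qquad\text{whence}\qquad
    |f(x)u'(x)|^2\leq x\int_0^x|lu|^2\dd t .
\end{equation}
In particular $h(0)=u(0)$, and with $g=lu$ we have
\begin{equation}\label{volterra}
    u(x)=u(0)+\int_0^x\Big(1-\frac{w(t)}{w(x)}\Big)g(t)\dd t .
\end{equation}
Conversely, differentiation shows that for any $g\in\mathrm{L}^2(0,1)$ this formula defines a regular $u$ with $lu=g$. For $g=Eu+v$, it is a Volterra equation with kernel bounded by $|E|$. So, for each $v\in\mathrm{L}^2(0,1)$, the equation $lu=Eu+v$ has exactly one regular solution with prescribed $u(0)$.

\begin{lemma}\label{lem:half}
Let $\re k\geq0$ and $|k|\geq1$. Let $u$ be regular with $lu=k^2u+v$.
\begin{enumerate}
\item[i)] We have $\|u\|_\infty\leq C\e^{T\re k}\big(|u(0)|+\|v\|\big)$.
\item[ii)] If $\re (k^2)\geq0$, then $\|u\|_\infty\leq|u(1)|+C\|v\|$.
\item[iii)] If $\re (k^2)\geq0$, $v=0$ and $u(0)=1$, then $|u(1)|\geq c_\delta\,\e^{T_\delta\re k}$ for each $\delta\in(0,1)$, where $c_\delta>0$ depends only on $f$ and $\delta$.
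\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $G=f|u'|^2+|k|^2|u|^2$. By \eqref{flux}, $G(0+)=|k|^2|u(0)|^2$. Using the equation and $k^2+|k|^2=2k\re k$, we find that
\begin{align*}
    G'&=-(2+f')|u'|^2+4(\re k)\re\big(ku\overline{u'}\big)+2\re\big(v\overline{u'}\big)\\
      &\leq-(1+f')|u'|^2+\frac{2\re k}{\sqrt f}\,G+|v|^2 .
\end{align*}
The function $-(1+f')$ is negative near $0$, so it is at most $Cf$ on $(0,1]$. Hence $G'\leq(C+2f^{-1/2}\re k)G+|v|^2$. Gronwall's inequality gives
\[
    |k|^2|u|^2\leq G\leq\e^{C+2T\re k}\big(|k|^2|u(0)|^2+\|v\|^2\big),
\]
and i) follows because $|k|\geq1$.

ii) By \eqref{flux},
\[
    \re(wfu'\overline u)'=wf|u'|^2+w\re(k^2)|u|^2+w\re(v\overline u)\geq-w|v|\,\|u\|_\infty .
\]
Integrate from $0$, where $wfu'\overline{u}$ vanishes. As $w$ is increasing, we obtain
\begin{equation}\label{monotone}
    (|u|^2)'(x)\geq-\frac{2\sqrt x}{f(x)}\,\|v\|\,\|u\|_\infty .
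\end{equation}
The right hand side is integrable on $(0,1)$. So $\|u\|_\infty^2\leq|u(1)|^2+C\|v\|\,\|u\|_\infty$, which implies ii).

iii) Here \eqref{monotone} shows that $1\leq|u|\leq|u(1)|$. Form $Q$ as in Lemma~\ref{lem:growth}, with $\phi=u$. Then $Q(0+)=0$, so the equality in \eqref{Qprime} gives
\[
    Q(\delta)\geq|k|^2(\re k)\int_0^\delta w\dd t\geq\frac{|k|^3}{\sqrt2}\int_0^\delta w\dd t .
\]
On the other hand, $|h(1)|\leq1+|k|^2|u(1)|\leq2|k|^2|u(1)|$, so $Q(1)\leq2|k|^3|u(1)|^2$. Now apply Lemma~\ref{lem:growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Since $R(E)=R(-E)$, we may assume that $|\alpha|<\frac\pi2$. Let $|E|\geq1$ and put $K=\exp[T|E|^{\frac12}s(\alpha)]$. The square roots of $E$ and $-E$ in the closed right half-plane have real parts $|E|^{\frac12}\cos\frac\alpha2$ and $|E|^{\frac12}s(\alpha)$ respectively. Fix $\delta$ such that $T_\delta\cos\frac\alpha2>Ts(\alpha)$. Let $\Phi$ be the regular solution of $l\Phi=E\Phi$ with $\Phi(0)=1$. By Lemma~\ref{lem:half}~iii),
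\begin{equation}\label{small}
     K/|\Phi(1)|\to0\qquad\text{as}\qquad|E|\to\infty .
\end{equation}

\underline{Step 1}: an a priori bound. Let $u\in\Dom(L)$ and $v=(L-E)u$. Lemma~\ref{lem:half}~ii), applied on $[0,1]$ to $u-u(1)\Phi/\Phi(1)$, gives
\[
     |u(0)|\leq\frac{|u(1)|}{|\Phi(1)|}+C\|v\| .
\]
By \eqref{parity}, $l\mathcal{P}u=-E\mathcal{P}u-\mathcal{P}v$. So Lemma~\ref{lem:half}~i), applied to $\mathcal{P}u$, gives
\[
     \max_{[-1,0]}|u|\leq CK\big(|u(0)|+\|v\|\big)\leq\frac{CK}{|\Phi(1)|}\,|u(1)|+CK\|v\| .
\]
But $u(1)=u(-1)$. By \eqref{small}, for large $|E|$ the first term on the right is at most half of the left hand side. Hence $|u|\leq CK\|v\|$ on $[-1,0]$, and in particular $|u(1)|\leq CK\|v\|$. Lemma~\ref{lem:half}~ii) extends this bound to $[0,1]$. Thus
\[
    \|u\|\leq CK\|(L-E)u\| .
\]

\underline{Step 2}: surjectivity. Let $v\in\mathrm{L}^2(-1,1)$. Solve $(l-E)u=v$ on each half of the interval by means of \eqref{volterra} and \eqref{parity}, with the same value $u(0)$. The two pieces match, because $fu'+u$ tends to $u(0)$ from both sides. In the same way we obtain a solution $\Psi$ of $l\Psi=E\Psi$ on $[-1,1]$ with $\Psi(0)=1$. Step~1 shows that $\Psi(1)\neq\Psi(-1)$ for large $|E|$. So adding a suitable multiple of $\Psi$ puts $u$ in $\Dom(L)$. Therefore $L-E$ is invertible and $R(E)\leq CK$.

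For $s(\alpha)>0$, the limit \eqref{rate} follows from this bound and Theorem~\ref{th:lower} by letting $a\to T$. For $s(\alpha)=0$, it follows from this bound and $R(E)\geq|E|^{-1}$.
\end{proof}

\end{document}
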